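# A Recursive Newton Method for Nonconvex Optimization with Complexity Guarantees under Unknown Changes of Variables

Claude

*Autonomous unpublished manuscript*

## Abstract

Regularized Newton methods find an $\epsilon$-stationary point with $O(\sqrt{L_H}\,\epsilon^{-3/2})$ second-order oracle calls, where $L_H$ is the Lipschitz constant of the Hessian. This guarantee ignores the ill-conditioning of a straight valley, but it degrades polynomially once the valley is bent. We show that nearly all of this loss can be avoided.

Suppose that the Hessian has norm at most $\kappa$ and is Lipschitz only after an unknown, well-conditioned, nonlinear change of variables. With the other problem constants normalized, we give a parameter-free method that converges quadratically near nondegenerate minimizers and uses
$$\epsilon^{-3/2}\exp\Big(O\Big(\log^2\Big(2+\frac{\log\kappa}{\log(1/\epsilon)}\Big)\Big)\Big)$$
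oracle calls. This is $O(\epsilon^{-3/2})$ whenever $\kappa$ is polynomial in $1/\epsilon$. We prove a lower bound of the same form for all randomized algorithms, even with derivatives of every order. For a strongly convex quadratic in unknown coordinates, the complexity at constant accuracy is $\exp(\Theta((\log\log\kappa)^2))$. Every deterministic method that evaluates derivatives only in the initial level set needs $\Omega(\kappa^{1/4})$ calls on these functions.

## 1 Introduction

We consider the problem of finding a point with $\|\nabla\varphi(x)\|\le\epsilon$ for a nonconvex function $\varphi:\mathbb R^n\to\mathbb R$. If the Hessian is $L_H$-Lipschitz, cubic regularization needs $O(\sqrt{L_H}\epsilon^{-3/2})$ oracle calls [2], which is optimal [3]. Zhou et al. [1] attain this bound with a parameter-free regularized Newton method that also converges quadratically. The optimal dependence on $L_H$ is one of their goals, because this constant is often large.

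A main attraction of these bounds is that adding a quadratic to $\varphi$ does not change $L_H$ [4]. A straight valley can therefore be arbitrarily narrow at no cost. A curved valley is different. For the Rosenbrock function
$$\varphi(x)=(1-x_1)^2+a(x_2-x_1^2)^2,\tag{1.1}$$
the constant $L_H$ is of order $a$, although $\varphi$ is quadratic in the variables $(x_1,x_2-x_1^2)$. The same happens for quadratic penalty functions and for least-squares problems with very unequal weights.

Practical remedies include second-order corrections [5], the watchdog technique [6] and geodesic acceleration [7–9]. The corrections typically use the constraints or residuals that define the valley. Riemannian methods are similarly given the curves along which to move [10]. To our knowledge, no global complexity bound has shown that a method seeing only $\varphi$ and its derivatives can avoid a polynomial cost in the stiffness.

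This leads to the question studied here: *can a black-box Newton method be as fast as if it were given the good coordinates?* We show that it can, up to a factor that is constant when the stiffness is polynomial in $1/\epsilon$. We determine this factor in general, up to the constant in its exponent. We also show that a deterministic method must evaluate derivatives outside the initial level set to achieve such a bound.

Section 2 presents the method and the results. Section 3 outlines the techniques, and Section 4 discusses open directions. The appendices contain further related work and all proofs.

## 2 Background and our results

**Notations.** $B(x,r)$ is the closed Euclidean ball, and derivatives are measured in operator norm. The letters $c,C$ denote positive absolute constants that may change from line to line. We write
$$\Delta=\varphi(x_0)-\inf\varphi,\qquad \mathcal L=\{x:\varphi(x)\le\varphi(x_0)+1\},\qquad \Omega=\bigcup_{x\in\mathcal L}B(x,3).$$
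The numbers $1$ and $3$ only fix the units. The tilted objective and the Newton model are
$$\varphi_v(w)=\varphi(w)-v^\top w,\qquad m_z(w)=\varphi(z)+\nabla\varphi(z)^\top(w-z)+\tfrac12(w-z)^\top\nabla^2\varphi(z)(w-z).$$
An oracle call returns $\varphi,\nabla\varphi,\nabla^2\varphi$ at one point. In the lower bounds, the output of an algorithm counts as a query.

**Trust-region steps.** We use the standard optimality conditions [11, Section 7.2]. If $y$ globally minimizes a quadratic $m$ over $B(x,2r)$, then some $\lambda\ge0$ satisfies
$$\nabla m(y)=-\lambda(y-x),\qquad \nabla^2m+\lambda I\succeq0,\qquad \lambda(\|y-x\|-2r)=0.\tag{2.1}$$
Thus $y$ is a regularized Newton step with regularizer $\lambda$.

### 2.1 Intuitions and results

We require a Lipschitz Hessian only in some local coordinates around each point.

**Assumption 2.1 (Smoothness in unknown coordinates).** The function $\varphi$ is $C^2$, $\Delta<\infty$, and $\|\nabla^2\varphi\|\le\kappa$ on $\Omega$. For every $z\in\Omega$ there is a $C^2$ map $R_z:B(z,1/K)\to\mathbb R^n$ with
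$$R_z(z)=z,\qquad DR_z(z)=I,\qquad \|D^2R_z\|\le K,$$
such that $\varphi\circ R_z$ has an $L$-Lipschitz Hessian.

The algorithm has no access to $R_z$. The usual assumption is the case $K=0$, $R_z=\mathrm{id}$, $L=L_H$. For (1.1), the map $R_z(w)=w+(0,(w_1-z_1)^2)$ gives $K=2$ and $L=0$ for every $a$. The next proposition gives two general families.

**Proposition 2.2 (Examples, proof in Appendix B.1).**

1. Let $\varphi=\psi\circ\Phi$, where $\nabla^2\psi$ is $L_\psi$-Lipschitz and $\Phi$ is a $C^2$ diffeomorphism of $\mathbb R^n$ with $\|D\Phi\|,\|D\Phi^{-1}\|\le\Lambda$ and $\|D^2\Phi\|\le K_\Phi$. Then the maps $R_z$ exist with $L=\Lambda^3L_\psi$ and $K=\Lambda^5K_\Phi$.
2. Let $\varphi=f+q\circ h$, where $q$ is any quadratic. Suppose that, within distance one of $\Omega$, the first three derivatives of $f$ and $h$ are bounded by $\Lambda$, and $Dh$ has full row rank with $\|(Dh)^+\|\le\Lambda$. Then the maps $R_z$ exist with $L,K$ depending only on $\Lambda$, and not on $q$.

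**The design of BallStep.** Take a Newton step of length $r$ from $z$ to $y$. The model predicts the objective well at $R_z(y)$, which is only $O(Kr^2)$ away from $y$. At $y$ itself, the gradient may be as large as $\kappa Kr^2$. A linesearch would respond by shortening the step. We instead keep the step and search near $y$ for a point where the gradient agrees with the prediction $\nabla m_z(y)$. This is a tilted minimization problem on a much smaller ball, and we solve it recursively.

One correction is not enough. The Hessians of $\varphi$ and $\varphi\circ R_z$ at $z$ differ by up to $K\|\nabla\varphi(z)\|$, so a large gradient hides the small eigenvalues. The subroutine therefore repeats its step for as long as the residual falls quickly. As in [1], a ratio of consecutive gradient norms controls this decision, and the main loop takes its tolerance from a past gradient norm.

**Algorithm 1: Recursive Newton method**

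*Main loop.* Set $\epsilon_0=1$ and $i_0=0$. For $k=0,1,\dots$ do the following. Quantities that are not assigned keep their values.

1. Put $r_k=16^{-i_k}$, $\eta_k=2^{-i_k-1}$, $\tau_k=\epsilon_k/16$, and $z=\texttt{BallStep}(x_k,r_k,\eta_k,\tau_k,0)$.
2. (*Halving step.*) If $\|\nabla\varphi(z)\|\le\epsilon_k/2$ and $\varphi(z)\le\varphi(x_k)+r_k\tau_k$, set $x_{k+1}=z$ and $\epsilon_{k+1}=\|\nabla\varphi(z)\|$. Stop if $\epsilon_{k+1}=0$.
3. (*Descent step.*) Otherwise, if $\varphi(z)\le\varphi(x_k)-r_k\tau_k$, set $x_{k+1}=z$.
4. (*Shrinking step.*) Otherwise, set $i_{k+1}=i_k+1$.

*Subroutine* $\texttt{BallStep}(x,r,\eta,\tau,v)$. Set $z=x$ and repeat the following pass.

1. Let $y$ globally minimize $m_z(w)-v^\top w$ over $B(x,2r)$. Put $v^+=\nabla m_z(y)$ and call the oracle at $y$.
2. If
$$\|\nabla\varphi(y)-v^+\|\le\tau/2\quad\text{and}\quad\varphi(y)\le m_z(y)+r\tau/2,\tag{2.2}$$
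set $z^+=y$. Otherwise, set $z^+=\texttt{BallStep}(y,\eta^2r,\eta^2,\eta\tau,v^+)$.
3. If $\|\nabla\varphi_v(z)\|\le\tau$ or $\|\nabla\varphi_v(z^+)\|\ge\eta\|\nabla\varphi_v(z)\|$, return $z^+$. Otherwise, set $z=z^+$.

Each pass solves one trust-region subproblem and makes one oracle call. None of $L,K,\kappa,\Delta,\epsilon$ is an input.

**Complexity.** For $\epsilon\in(0,1)$, put
$$S=2+K^2+\sqrt{L/\epsilon},\qquad N=\log\frac{2+\kappa+\Delta}{\epsilon}.$$

**Theorem 2.3 (Global and local rates, proof in Appendices B and C).** Under Assumption 2.1, Algorithm 1 finds an $\epsilon$-stationary point within
$$P\,S\,\exp\Big(C\log^2\Big(2+\frac{N}{\log S}\Big)\Big)\tag{2.3}$$
oracle calls, where:

1. $P=(1+\Delta)/\epsilon$ in general;
2. $P=\Delta+(1+D)\log(2/\epsilon)$ if $\varphi-\inf\varphi\le D\|\nabla\varphi\|$ on $\mathcal L$.

Furthermore, suppose that the iterates produced by halving steps accumulate at a point $x^*$ with $\nabla^2\varphi(x^*)\succ0$. Then eventually every query is the pure Newton iterate of the previous query, and the queries converge to $x^*$ quadratically.

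For a fixed function with $L>0$, the ratio $N/\log S$ tends to $2$ as $\epsilon\to0$. The bound then becomes $C(1+\Delta)\sqrt L\,\epsilon^{-3/2}$. This is the classical bound with $L_H$ replaced by its value in the hidden coordinates. For a penalty function $f+\frac a2\|h\|^2$ as in Proposition 2.2, with $\Delta=O(1)$, the complexity is $O(\epsilon^{-3/2})$ for any $a\le\epsilon^{-O(1)}$.

To state the lower bounds, we define two classes in arbitrary dimension, with $x_0=0$.

- $\mathcal F(\kappa)$ consists of the functions satisfying Assumption 2.1 with $L=K=1$ and $\Delta\le1$.
- $\mathcal Q(\kappa)\subseteq\mathcal F(\kappa)$ consists of those of the form $\psi\circ\Phi$, where $\psi$ is quadratic, $\nabla^2\psi\succeq I$, and $\Phi$ is as in Proposition 2.2 with $\Lambda=2$ and $K_\Phi=1/32$.

On $\mathcal Q(\kappa)$ we may take $L=0$ and $D=2$, so (2.3) is $\exp(O(\log^2\log(\kappa/\epsilon)))$.

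**Theorem 2.4 (Lower bound for all algorithms, proof in Appendix D.1).** Consider any randomized algorithm that receives all derivatives at each query and succeeds with probability at least $1/2$ on every function of the class.

1. For $\epsilon\le c$ and $\kappa\ge\epsilon^{-C}$, finding an $\epsilon$-stationary point on $\mathcal F(\kappa)$ requires at least
$$c\,\epsilon^{-3/2}\exp\Big(c\log^2\Big(2+\frac{\log\kappa}{\log(1/\epsilon)}\Big)\Big)$$
queries.
2. For $\kappa\ge C$, finding a $\frac1{20}$-stationary point on $\mathcal Q(\kappa)$ requires at least $\exp(c(\log\log\kappa)^2)$ queries.

Both bounds match (2.3) up to the constant in the exponent. In particular, no algorithm has complexity polylogarithmic in $\kappa$.

Call an algorithm a *level-set method* if it may evaluate $\varphi$ anywhere but obtains derivatives only at points of $\mathcal L$. Examples include cubic regularization [2], classical trust-region methods [11], the method of [1], and Newton's method with the nonmonotone linesearch of [12].

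**Theorem 2.5 (Lower bound for level-set methods, proof in Appendix D.2).** For $\kappa\ge C$, every deterministic level-set method needs at least $c\kappa^{1/4}$ queries to find a $\frac1{20}$-stationary point on $\mathcal Q(\kappa)$.

*Table 1: Oracle calls on $\mathcal F(\kappa)$ and $\mathcal Q(\kappa)$, where $X=2+\log\kappa/\log(1/\epsilon)$. The constant $L_H$ can be of order $\kappa$ or larger.*

| Algorithm | $\mathcal F(\kappa)$ | $\mathcal Q(\kappa)$, $\epsilon=1/20$ |
|---|---|---|
| [1], [2] | $\tilde O(\sqrt{L_H}\,\epsilon^{-3/2})$ | $\Omega(\kappa^{1/4})$ (Theorem 2.5) |
| Algorithm 1 | $\epsilon^{-3/2}e^{O(\log^2X)}$ | $e^{O((\log\log\kappa)^2)}$ |
| Any algorithm | $\epsilon^{-3/2}e^{\Omega(\log^2X)}$ | $e^{\Omega((\log\log\kappa)^2)}$ |

## 3 Overview of the techniques

**The global complexity.** We bound the cost and the accuracy of `BallStep` separately. The cost bound holds for every radius, so unsuccessful iterations are also controlled.

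**Lemma 3.1 (Cost, proof in Appendix B.2).** Let $\eta\le1/2$, $B(x,3r)\subseteq\Omega$, and $Q\ge\max\{1,\,50\kappa r/\tau,\,\|\nabla\varphi_v(x)\|/\tau\}$. Put $t=\log Q/\log(1/\eta)$. Then $\texttt{BallStep}(x,r,\eta,\tau,v)$ makes at most $\exp(C\log^2(2+t))$ oracle calls, all in $B(x,3r)$.

The parameter $\eta$ is squared at each level, so the recursion has depth $O(\log(2+t))$. Each invocation makes $O(1+t)$ passes. These two facts produce the exponent $\log^2(2+t)$.

The main estimate says that `BallStep` approximately minimizes over a ball and also controls the gradient at its output. The stiffness $\kappa$ does not appear in it.

**Proposition 3.2 (Accuracy, proof in Appendix B.3).** Suppose that $B(x,3r)\subseteq\Omega$ and
$$\eta\le10^{-4},\qquad 25Kr\le\eta^2,\qquad Lr^2\le10^{-4}\tau.\tag{3.1}$$
Then the output $z^+$ of $\texttt{BallStep}(x,r,\eta,\tau,v)$ satisfies
$$\varphi_v(z^+)+\frac r4\|\nabla\varphi_v(z^+)\|\le\min_{B(x,r)}\varphi_v+r(\tau+\eta\|v\|).\tag{3.2}$$

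The tilt $v^+$ removes the slope from the inner problem. As a result, the constants in (3.2) do not deteriorate with the depth of the recursion.

**The local convergence order.** The radius never falls below a multiple of $\sqrt{\epsilon_k}$. Near a nondegenerate minimizer, the Newton step therefore lies inside the ball and passes (2.2).

**The lower bounds.** We arrange blocks of variables in a tree whose depth and branching imitate the recursion. Moving a block to its target slightly displaces the targets of its much stiffer children. Each child stays invisible until its earlier siblings and all their descendants are near their targets, so an algorithm must visit the whole tree in order.

The cutoffs that hide the children are very steep. The key step, Lemma D.1, absorbs them into a change of variables close to the identity.

## 4 Discussions

The polynomial cost of a curved valley is not inherent in second-order optimization. It can be replaced by a quasi-polylogarithmic factor in the stiffness, and no further. It would be useful to know whether capped conjugate gradient [1, 13] can replace the exact subproblem solves, and how many Hessian-vector products are then needed. The best dependence on the distortion $\Lambda$ also remains open.

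## A Additional discussions

### A.1 Related work

**Changes of variables.** Assumption 2.1 is modeled on the smoothness conditions for pullbacks in Riemannian optimization [10], where the retraction is an input to the algorithm. Nonlinear transformations of convex functions are studied in [2] and, under the name hidden convexity, in [14]. Those bounds depend polynomially on regularity constants of the objective in the given coordinates. Cubic regularization under a different generalization of the Lipschitz condition is analyzed in [16].

**Following a valley.** The idea of correcting a long step instead of shortening it is classical [5–9]. Davis et al. [15] use a related alternation to obtain fast local convergence of a first-order method along a ravine. Ball minimization as a primitive appears in [17] for convex problems. The new ingredients here are the recursion on tilted problems and its global analysis.

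**Lower bounds.** Jarre [18] showed that descent along line segments can be very slow in a curved valley. Theorem 2.5 is an oracle bound in that spirit, proved with the resisting-oracle technique of [19]. In Theorem 2.4, the chain of root blocks and the information argument are adapted from [3]. The trees and their absorption into a diffeomorphism are new.

### A.2 Limitations

We count oracle calls and assume exact solutions of trust-region subproblems. The constants are large and have not been optimized, and we report no experiments. As in [3], the dimension of the hard instances grows with the lower bound.

## B Main results for global rates

### B.1 Examples and Taylor estimates

**Proof of Proposition 2.2.** For the first item, take $R_z(w)=\Phi^{-1}(\Phi(z)+D\Phi(z)(w-z))$. Then $\|DR_z\|\le\Lambda^2$ and $D^2R_z=-(D\Phi)^{-1}D^2\Phi[DR_z,DR_z]$, which has norm at most $\Lambda^5K_\Phi$. The function $\varphi\circ R_z$ is $\psi$ composed with an affine map whose linear part has norm at most $\Lambda$.

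For the second item, put
$$F(d)=d+Dh(z)^+\big(h(z+d)-h(z)-Dh(z)d\big).$$
Then $F(0)=0$, $DF(0)=I$, and the second and third derivatives of $F$ are bounded by $\Lambda^2$. By the inverse function theorem, $F^{-1}$ exists on a ball whose radius depends only on $\Lambda$, with three derivatives bounded in terms of $\Lambda$.

Set $R_z(w)=z+F^{-1}(w-z)$. Since $h(z+d)=h(z)+Dh(z)F(d)$, the map $h\circ R_z$ is affine. Hence $q\circ h\circ R_z$ is quadratic, while the third derivative of $f\circ R_z$ is bounded in terms of $\Lambda$. ∎

**Lemma B.1.** Let $z\in\Omega$ and $25Kr\le\theta<1$. Put $R=R_z$, $e=\varphi\circ R-m_z$, and $E_0=\theta\|\nabla\varphi(z)\|+Lr^2$. For $w\in B(z,7r)$,
$$\|R(w)-w\|\le\theta r,\quad \|DR(w)-I\|\le\theta,\quad \|\nabla e(w)\|\le49E_0,\quad |e(w)|\le172rE_0.$$
Moreover, $B(z,6r)\subseteq R(B(z,7r))$.

*Proof.* The first two bounds follow from $\|D^2R\|\le K$. By the chain rule, $e(z)=0$, $\nabla e(z)=0$, and $\|\nabla^2e(z)\|\le K\|\nabla\varphi(z)\|$. Since $\nabla^2e$ is $L$-Lipschitz,
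$$\|\nabla^2e(w)\|\le K\|\nabla\varphi(z)\|+L\|w-z\|\le7E_0/r.\tag{B.1}$$
Integrating gives the other two bounds. For $u\in B(z,6r)$, the map $w\mapsto u-(R(w)-w)$ is a contraction of $B(z,7r)$ into itself. Its fixed point satisfies $R(w)=u$. ∎

### B.2 Proof of Lemma 3.1

For $y\in B(x,2r)$ we have $B(y,3\eta^2r)\subseteq B(x,3r)$. Hence all queries and the output of an invocation lie in its ball $B(x,3r)$. An invocation at depth $j$ has parameters
$$\eta_j=\eta^{2^j},\qquad r_j=r(\eta_j/\eta)^2,\qquad \tau_j=\tau\eta_j/\eta.$$
In each of its passes $\|y-z\|\le5r_j$, so
$$\|\nabla\varphi(y)-\nabla m_z(y)\|\le10\kappa r_j,\qquad |\varphi(y)-m_z(y)|\le25\kappa r_j^2.\tag{B.2}$$
Thus (2.2) holds once $50\kappa r_j\le\tau_j$, and in particular once $2^j\ge1+t$. The depth is therefore at most $J=\lceil\log_2(1+t)\rceil$.

Call $\|\nabla\varphi_v(z)\|$ the residual. Every invocation starts with residual at most $Q\tau$, by the hypothesis at depth zero and by (B.2) at greater depths. Suppose that an invocation at depth $j$ makes at least $p\ge2$ passes. At the start of pass $p-1$, the residual exceeds $\tau_j$ and is at most $\eta_j^{p-2}Q\tau$. This gives $p<3+t$.

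The total number of passes is at most $\sum_{j=0}^J(3+t)^{j+1}\le\exp(C\log^2(2+t))$. ∎

### B.3 Proof of Proposition 3.2

We use induction on the height of the recursion tree, which is finite by Lemma 3.1. The parameters of an inner invocation again satisfy (3.1).

Consider the last pass. Write $\theta=\eta^2$ and $m(w)=m_z(w)-v^\top w$, and take $R,e$ from Lemma B.1. Let $\lambda$ be the multiplier in (2.1), and put
$$\gamma=\|\nabla\varphi_v(z)\|,\quad \gamma^+=\|\nabla\varphi_v(z^+)\|,\quad s=\|v^+-v\|=2\lambda r,\quad E=\theta(\gamma+s+\|v\|)+Lr^2.$$
Both $E_0$ and $\theta\|v^+\|$ are at most $E$. Note also that $B(x,3r)\subseteq B(z,6r)$.

**Step 1: the model minimum is nearly a lower bound.** Each $u\in B(x,r)$ equals $R(w)$ for some $w\in B(z,7r)$ with $\|w-x\|\le(1+\theta)r$. Therefore
$$\varphi_v(u)=m(w)+e(w)+v^\top(w-u)\ge m(w)-173rE.$$
By (2.1), $y$ minimizes $m+\frac\lambda2\|\cdot-x\|^2$ over $\mathbb R^n$. Hence
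$$m(w)\ge m(y)+\tfrac\lambda2\big(4-(1+\theta)^2\big)r^2\ge m(y)+\tfrac12rs.$$
We conclude that
$$\min_{B(x,r)}\varphi_v\ge m(y)+\tfrac12rs-173rE.\tag{B.3}$$

**Step 2: the corrected point agrees with the model.** We claim that
$$\|\nabla\varphi(z^+)-v^+\|\le\tfrac12\tau+820E,\qquad \varphi_v(z^+)\le m(y)+\tfrac12r\tau+178rE.\tag{B.4}$$
This is immediate if (2.2) holds. Otherwise, let $r'=\theta r$ and $\hat y=R(y)\in B(y,r')$. The induction hypothesis gives
$$\varphi_{v^+}(z^+)+\frac{r'}4\|\nabla\varphi(z^+)-v^+\|\le\varphi_{v^+}(\hat y)+r'(\eta\tau+E).\tag{B.5}$$
Since $z^+\in B(y,3r')$, we can write $z^+=R(y+d)$ with $y+d\in B(z,7r)$ and $\|d\|\le4r'$. Using $v^+=\nabla m_z(y)$, we get
$$\varphi_{v^+}(z^+)-\varphi_{v^+}(\hat y)=\tfrac12d^\top\nabla^2\varphi(z)d+\big[e(y+d)-e(y)\big]-(v^+)^\top\big[R(y+d)-R(y)-d\big].$$
By (2.1), the first term is at least $-8\lambda r'^2=-4\theta sr'\ge-4r'E$. By Lemma B.1, the second is at least $-196r'E$ and the third is at least $-4r'E$. Substituting into (B.5) proves the first part of (B.4).

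For the second part, use (B.5) and $\|z^+-\hat y\|\le4r'$ to obtain
$$\varphi_v(z^+)\le\varphi_v(\hat y)+r'(\eta\tau+E)+4r's\le\varphi_v(\hat y)+\tfrac12r\tau+5rE.$$
Finally, $\varphi_v(\hat y)=m(y)+e(y)-v^\top(\hat y-y)\le m(y)+173rE$.

**Step 3: absorbing the error.** By (B.4), $\gamma^+\le s+\tau/2+820E$. Combining this with (B.3) and (B.4) gives
$$\varphi_v(z^+)+\frac r3\gamma^+\le\min_{B(x,r)}\varphi_v-\frac{rs}6+\frac{2r\tau}3+625rE.$$
In the last pass, either $\gamma\le\tau$ or $\eta\gamma\le\gamma^+$. Thus $\theta\gamma\le\theta\tau+\eta\gamma^+$, and (3.1) yields
$$625E\le\frac{\gamma^+}{12}+\frac s6+\frac\tau3+\eta\|v\|.$$
The last two displays prove (3.2). ∎

### B.4 Proof of the global rates in Theorem 2.3

**The iterates.** Only halving steps can increase the objective, and their total increase is at most $\sum_{j\ge0}2^{-j}/16=1/8$. Hence $x_k\in\mathcal L$ and $B(x_k,3r_k)\subseteq\Omega$. Taylor's inequality for a unit step along the negative gradient gives $\|\nabla\varphi(x_k)\|\le\Delta+1+\kappa/2$.

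If $\epsilon_k\le\epsilon<1$, a halving step has produced an $\epsilon$-stationary point. It therefore suffices to consider the iterations with $\epsilon_k>\epsilon$.

**The radius.** Let $i_*$ be the least integer with $16^{i_*}\ge2^{52}S$. If $i_k\ge i_*$, then (3.1) holds, and Proposition 3.2 gives
$$\varphi(z)+\frac{r_k}4\|\nabla\varphi(z)\|\le\varphi(x_k)+r_k\tau_k.$$
If $\|\nabla\varphi(z)\|\le\epsilon_k/2$, this is a halving step. Otherwise the gradient term exceeds $2r_k\tau_k$, and it is a descent step. So no shrinking occurs, and $i_k\le i_*$ throughout.

**The number of iterations.** Fix $i\le i_*$. Among the iterations with $i_k=i$, there is at most one shrinking step, and there are at most $1+\log_2(1/\epsilon)$ halving steps. Each descent step lowers $\varphi$ by at least $16^{-i-1}\epsilon$, so there are at most $16^{i+1}(\Delta+1/8)/\epsilon$ of them.

Under the hypothesis of item 2, the gap just after a halving step is at most $D\epsilon_k$. At most $16^{i+1}D$ descent steps with $i_k=i$ can then occur before the next halving step. At most $16^{i+1}\Delta$ occur before the first one. In both cases, at most $C16^iP$ iterations have $i_k=i$.

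**The number of oracle calls.** Apply Lemma 3.1 with $Q=800(1+\kappa+\Delta)/\epsilon$. Since $i_*+1\ge c\log S$, an iteration with $i_k=i$ has
$$t\le\frac{CN}{i+1}\le\frac{CN}{\log S}\cdot\frac{i_*+1}{i+1}\le\frac{CN}{\log S}(1+i_*-i).$$
Its cost is thus at most
$$W\exp\big(C\log^2(2+i_*-i)\big)\le CW2^{i_*-i},\qquad W=\exp\big(C\log^2(2+N/\log S)\big).$$
Summing gives $CPW\sum_{i\le i_*}16^i2^{i_*-i}\le CPW16^{i_*}\le CPSW$, which is (2.3). ∎

## C Main results for local rates

In this section, implicit constants may depend on $\varphi$. Appendix B.4 shows that $\epsilon_k\to0$, so $\nabla\varphi(x^*)=0$. It also shows that a shrinking step at iteration $j$ requires $16^{i_j}<2^{52}(2+K^2+\sqrt{L/\epsilon_j})$. Since $\epsilon_j$ is nonincreasing,
$$r_k\gtrsim\epsilon_k^{1/2},\qquad \eta_k\gtrsim\epsilon_k^{1/8}.\tag{C.1}$$

**The Newton step.** Let $z$ be close to $x^*$, let $g=\|\nabla\varphi(z)\|$, and let $y$ be the Newton iterate of $z$. Then $\|y-z\|=O(g)$ and $\nabla m_z(y)=0$. The first inequality in (B.1) gives $\|\nabla(\varphi\circ R_z)(y)\|=O(g^2)$, and hence $\|\nabla\varphi(R_z(y))\|=O(g^2)$.

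Since $\|R_z(y)-y\|=O(g^2)$ and the Hessian is bounded, we obtain $\|\nabla\varphi(y)\|=O(g^2)$. Near $x^*$, the gradient norm is comparable to the distance from $x^*$. Newton's iteration therefore converges quadratically there.

**The algorithm takes this step.** Let $x_k$ be produced by a halving step and be sufficiently close to $x^*$, so that $g=\|\nabla\varphi(x_k)\|=\epsilon_k$. By (C.1), the next two Newton iterates lie in the interior of $B(x_k,2r_k)$. Both pass (2.2), because their errors are $O(g^2)$, while $\tau_k=g/16$ and $r_k\tau_k\gtrsim g^{3/2}$.

The first pass does not return, since $g>\tau_k$ and $O(g^2)<\eta_kg$. The second pass returns, since its initial residual is below $\tau_k$. The output has gradient norm $O(g^4)$ and value at most $\varphi(x_k)+O(g^2)$. It is therefore accepted as a halving step and is closer to $x^*$. Induction completes the proof of Theorem 2.3. ∎

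## D Lower bounds

### D.1 Proof of Theorem 2.4

We treat both items together. Let $c_1,c_2$ be small absolute constants. For item 1, put $\rho=\sqrt{4\epsilon/c_1}\le1$ and $T=\lfloor\rho^{-3}\rfloor$. For item 2, put $\rho=T=1$ and $\epsilon=1/20$.

**The forest.** Fix $J\ge1$ and $\ell=2^J$. Take $T$ complete $\ell$-ary trees of depth $J$. Number their nodes $1,\dots,\nu$ in preorder, one tree after another, so that $T2^{J^2}\le\nu\le2T2^{J^2}$.

For $w>1$, let $p(w)$ be the parent of $w$, or the preceding root if $w$ is a root. Put
$$I(w)=\{v:p(w)<v<w\},\qquad I(1)=\emptyset.$$
Each $v\in I(w)$ is a non-root that is either an earlier sibling of $w$ or deeper than $w$. It is deeper than $p(w)$, and $p(v)\in I(w)\cup\{p(w)\}$.

Let $b=c_2\min\{\rho,1/\nu\}$ and $b_j=b^{10^j}$. For a root, set $\delta_w=\rho$ and $G_w=1$. For a node at depth $j\ge1$ that is the $i$-th child of its parent, set
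$$\delta_w=b_j,\qquad G_w=b_j^{-10(2\ell+1-i)},\qquad a_w=G_w/\delta_w.$$
We have
$$G_w\le\delta_v^{10}G_v\qquad\text{for all }v\in I(w).\tag{D.1}$$
For siblings this is clear. If $v$ is deeper than $w$ and has depth $j$, then $G_v\ge b_j^{-10(\ell+1)}$ and $G_w\le b_{j-1}^{-20\ell}=b_j^{-2\ell}$.

**The function.** Each node has a block of variables $x_w\in\mathbb R^M$, where $M=4\nu^2$, and a secret standard basis vector $u_w\in\mathbb R^M$. Put $t_w=\|x_w/\delta_w-u_w\|$.

Let $\zeta_w=\frac12-\frac{w}{4(\nu+1)}$. Choose smooth functions $\chi_w:\mathbb R\to[0,1]$ that equal $1$ on $(-\infty,\zeta_{w+1}]$, equal $0$ on $[\zeta_w,\infty)$, and satisfy $|\chi_w^{(k)}|\le C\nu^k$ for $k\le3$. Let $\xi$ be a fixed smooth radial cutoff that equals $1$ on $B(0,1)$ and vanishes outside $B(0,2)$. For a non-root $w$, define
$$y_w=x_w-\delta_w\chi_w(t_{p(w)})\xi(x_w)u_w,\qquad h_w=\frac{a_w}2\|x_w\|^2,\qquad f_w=\frac{a_w}2\|y_w\|^2-h_w.$$

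For the roots in item 1, fix smooth nonnegative functions on $[0,\infty)$ as follows.

- $\Gamma$ is nondecreasing, vanishes on $[0,1]$, and has $\Gamma'=1$ on $[2,\infty)$.
- $\beta$ is nonincreasing, equals $1$ on $[0,\frac18]$, and vanishes on $[\frac14,\infty)$.
- $\Theta$ is nonincreasing, is constant near $0$, vanishes on $[4,\infty)$, and has $\Theta'\le-1$ on $[\frac18,3]$.

Set
$$h_w=c_1\rho^3\Gamma(\|x_w\|/\rho),\qquad f_w=-c_1\rho^3\beta(t_{p(w)})\Theta(t_w),$$
omitting the factor $\beta$ for $w=1$. For the single root in item 2, set $h_1=0$ and $f_1=\frac12\|x_1-u_1\|^2$. The hard function is
$$\varphi=\sum_wh_w+\sum_wf_w\prod_{v\in I(w)}\chi_w(t_v).\tag{D.2}$$

For $w>1$, the function $f_w$ vanishes when $t_{p(w)}\ge\zeta_w$. It also satisfies
$$\|D^kf_w\|\le CG_w(\nu/\delta_{p(w)})^k,\qquad 0\le k\le3.\tag{D.3}$$
For a root this is immediate. For a non-root it follows from $f_w=G_w(\frac12\delta_w\omega^2-\omega\,u_w^\top x_w)$, where $\omega=\chi_w(t_{p(w)})\xi(x_w)$. Here and below, the bounds on derivatives of radial functions do not depend on the dimension.

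Let $F=\sum_{w\text{ root}}(h_w+f_w)$. It depends only on the root blocks.

**Lemma D.1 (Hidden coordinates).** We have $\varphi=\psi\circ\Phi$, where
$$\psi(x)=F(x)+\sum_{v\text{ non-root}}\frac{a_v}2\|x_v\|^2$$
and $\|D^k(\Phi-\mathrm{id})\|\le b$ for $k=1,2,3$. The map $\Phi$ fixes the root blocks, and $\|\Phi_v\|\ge\|y_v\|/2$ for every non-root $v$.

*Proof.* Order the nodes by increasing depth, breaking ties by index, and denote this order by $\prec$. Expanding each product in (D.2) telescopically in this order gives
$$\varphi=F+\sum_{v\text{ non-root}}\Big(\frac{a_v}2\|y_v\|^2+E_v\Big),$$
where
$$E_v=-\sum_{w:\,v\in I(w)}f_w\,\big(1-\chi_w(t_v)\big)\prod_{v'\in I(w),\ v'\prec v}\chi_w(t_{v'}).$$

*The support of $E_v$.* Suppose that the summand for $w$ is nonzero. Then $t_v\ge1/4$. We also have $t_{p(v)}<\zeta_w$. This comes from the factor $f_w$ if $p(v)=p(w)$, and from the factor $\chi_w(t_{p(v)})$ otherwise.

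Since $\zeta_w\le\zeta_{v+1}$, it follows that $y_v=x_v-\delta_v\xi(x_v)u_v$. Its norm equals $\delta_vt_v$ if $\|x_v\|\le1$, and is at least $1-\delta_v$ otherwise. Hence
$$E_v=0\quad\text{wherever }\|y_v\|<\delta_v/4.\tag{D.4}$$

*The size of $E_v$.* By the choice of the order, every cutoff in $E_v$ belongs to a node with scale at least $\delta_v$. Also $\delta_{p(w)}\ge\delta_v$. The product rule, (D.1) and (D.3) give
$$\|D^kE_v\|\le C\nu\,\delta_v^{10}G_v(\nu^2/\delta_v)^k,\qquad 0\le k\le3.$$
Put $\hat e=E_v/(a_v\delta_v^2)$ and $\hat y=y_v/\delta_v$. Since $\nu^7\le1/\delta_v$, the derivatives of $\hat e$ of orders $0$ to $3$ are at most $C\delta_v^5$.

If $v$ has depth $j$, the derivatives of $y_v-x_v$ of orders $0$ to $3$ are at most $Cb_j(\nu/b_{j-1})^3\le Cb^4$. In particular, the first three derivatives of $\hat y$ are at most $C/\delta_v$.

*Absorption.* Define
$$\Phi_v=y_v\sqrt{1+2\hat e/\|\hat y\|^2}\quad\text{if }\|\hat y\|>1/5,\qquad \Phi_v=y_v\quad\text{otherwise}.$$
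By (D.4), this map is smooth and $\frac{a_v}2\|\Phi_v\|^2=\frac{a_v}2\|y_v\|^2+E_v$. The square root is at least $1/2$. Where $\|\hat y\|>1/5$,
$$\Phi_v-y_v=\delta_v\,\hat e\cdot\frac{2\hat y}{\|\hat y\|^2\big(1+\sqrt{1+2\hat e/\|\hat y\|^2}\big)}.$$
As a function of $(\hat y,\hat e)$, the fraction and its first three derivatives are bounded by an absolute constant in this region. The chain rule bounds the first three derivatives of $\Phi_v-y_v$ by $C\delta_v\cdot\delta_v^5\cdot\delta_v^{-3}\le Cb^4$.

Summing over the blocks gives $\|D^k(\Phi-\mathrm{id})\|\le C\nu b^4\le b$ for small $c_2$. ∎

**Membership in the class.** Since $b\le1/32$, the map $\Phi$ is a diffeomorphism with $\Lambda=2$ and $K_\Phi=1/32$.

In item 1, each summand of $F$ involves at most two consecutive root blocks and has third derivative at most $Cc_1$. Hence $\|D^3F\|\le Cc_1$. Moreover, $\varphi(0)\le0$ and $\inf\varphi\ge-Cc_1T\rho^3$. For small $c_1$, Proposition 2.2 gives $L,K\le1$, and $\Delta\le1$. In item 2, $\psi$ is quadratic with $\nabla^2\psi\succeq I$, and $\Delta=1/2$.

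In both cases, (D.2) and (D.3) give the global bound
$$\|\nabla^2\varphi\|\le C+\max_wa_w+C\nu^5b_J^{-2}\max_wG_w\le b_J^{-30\ell}.\tag{D.5}$$

We say that a point $x$ *hits* the node $w$ if $t_w<1/2$ at $x$.

**Lemma D.2.** Every $\epsilon$-stationary point of $\varphi$ hits all nodes.

*Proof.* At such a point, $\|\nabla\psi(\Phi(x))\|\le2\epsilon$. We first show that $t_w\le1/8$ for all roots. In item 2 this follows from $t_1\le2\epsilon$.

In item 1, suppose that $w$ is the first root with $t_w>1/8$. The gradient of $F$ in the block $x_w$ is $c_1\rho^2(\alpha_1n_1+\alpha_2n_2)$. Here $n_1,n_2$ are unit vectors along $x_w$ and $x_w-\rho u_w$, and
$$\alpha_1=\Gamma'(\|x_w\|/\rho)\ge0,\qquad \alpha_2\ge-\Theta'(t_w)\ge0.$$
If $\alpha_1>0$, then $\|x_w\|>\rho$ and so $n_1^\top n_2\ge0$. If $t_w\le3$, then $\alpha_2\ge1$, and otherwise $\alpha_1=1$. The gradient therefore has norm at least $c_1\rho^2=4\epsilon$, a contradiction.

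Now let $v$ be a non-root with $t_{p(v)}\le1/5$, so that $\chi_v(t_{p(v)})=1$. By Lemma D.1,
$$\|y_v\|\le2\|\Phi_v\|\le4\epsilon/a_v\le\delta_v/5.$$
Hence $\|x_v\|\le1$ and $t_v\le1/5$. Induction on the depth completes the proof. ∎

**The information argument.** Choose the secrets independently and uniformly. Let $\varphi^{(k)}$ be (D.2) with the terms $w>k$ of the second sum deleted. It depends only on $u_1,\dots,u_k$.

Since $w-1\in I(w)\cup\{p(w)\}$, the term for $w$ vanishes near any point that does not hit $w-1$. Thus $\varphi=\varphi^{(k)}$ near any point that hits none of the nodes $k,\dots,\nu$.

Run the algorithm while answering its $k$-th query with $\varphi^{(k)}$. This query is independent of $u_k,\dots,u_\nu$. A given point hits $w$ for at most one value of $u_w$, because distinct secrets are at distance $\sqrt2$. So with probability at least $1-\nu^2/M=3/4$, for every $k\le\nu$ the $k$-th query hits none of the nodes $k,\dots,\nu$.

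On this event, the run coincides with the run on $\varphi$. By Lemma D.2, none of its first $\nu$ queries is $\epsilon$-stationary. By averaging, some fixed choice of the secrets makes the algorithm fail with probability at least $3/4$.

**The choice of $J$.** We have $\log(1/b)\le CJ^2\log(1/\epsilon)$. The logarithm of the bound (D.5) is therefore
$$30\cdot20^J\log(1/b)\le C100^J\log(1/\epsilon).$$
Take the largest $J$ for which the right side is at most $\log\kappa$. Under the stated conditions on $\kappa$, we have $J\ge1$ and $J\ge c\log(2+\log\kappa/\log(1/\epsilon))$. Since $\nu\ge T2^{J^2}$, and $T\ge c\epsilon^{-3/2}$ in item 1, both bounds follow. ∎

### D.2 Proof of Theorem 2.5

Let $\sigma$ be a smooth step function that equals $0$ on $(-\infty,0]$ and $1$ on $[1,\infty)$. Let $M\ge1$ be an integer, $h=1/(2M)$, and $a=4/(c_3^2h^4)$, where $c_3$ is a small absolute constant. For orthonormal $u_1,\dots,u_M\in\mathbb R^{2M}$, define
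$$\gamma(t)=c_3h^2\sum_{j=1}^M\sigma(t/h-j+1)u_j,\qquad \varphi(t,w)=\frac12(t-1)^2+\frac a2\|w-\gamma(t)\|^2.$$
Both $\|\gamma'\|$ and $\|\gamma''\|$ are at most $Cc_3$. The map $\Phi(t,w)=(t,w-\gamma(t))$ therefore shows that $\varphi\in\mathcal Q(Ca)$, with $\varphi(0)=1/2$.

When the algorithm poses its $k$-th query $(t,w)$, with $k\le M$, choose $u_k$ orthogonal to $u_1,\dots,u_{k-1}$ and to the $w$-parts of the first $k$ queries. This is possible in dimension $2M$. The value $\varphi(t,w)$ then does not depend on the vectors chosen later. There are two cases.

- If $t\ge kh$, then $u_k^\top(w-\gamma(t))=-c_3h^2$. Hence $\varphi(t,w)\ge2$, the query lies outside $\mathcal L$, and no derivatives are returned. Also $\|\nabla\varphi(t,w)\|\ge ac_3h^2\ge1$.
- If $t<kh$, then $\varphi$ depends only on $u_1,\dots,u_k$ near the query, so all derivatives are determined. Since $t<1/2$, we have $\|\nabla\varphi(t,w)\|\ge|t-1|/2\ge1/4$.

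All answers are thus consistent with the final function, and none of the first $M$ queries is $\frac1{20}$-stationary. Taking $M=\lfloor c\kappa^{1/4}\rfloor$ ensures $Ca\le\kappa$ and completes the proof. ∎
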